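\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\leb}{\mathscr{L}^N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\imt}{\mathrm{im}_{\mathrm T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\Fh}{\widehat{\mathcal F}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\wt}{\widetilde}
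\newcommand{\ol}{\overline}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Cavities and cracks in incompressible elastomers]{On the quasi-static growth of cavities and cracks\\ in incompressible elastomers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of irreversible quasi-static evolutions for planar incompressible elastomers in which cavities and brittle cracks grow together, without interpenetration of matter. This settles a problem left open by Bresciani and Lazzaroni (2026), who treated cavities alone. The main step is an incompressible crack transfer: we extract chord-arc curves from the approximating cracks and move the crack of a competitor onto them by area-preserving maps of uniformly bounded distortion. In the absence of cracks, and in every dimension, we show that no transfer is needed at all. This frees the theorem of Bresciani and Lazzaroni from its hypotheses on the Mandel stress and on the continuity of the Kirchhoff stress, and extends it to materials with discontinuous inhomogeneities.
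\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Rubber under tension typically fails in two stages: voids appear in its interior \cite{GL,Ball}, and then they develop into cracks. During the whole process the material preserves its volume almost exactly. A model of failure in elastomers should therefore combine cavitation, fracture, and the constraint $\det Dy=1$.

The last two features are hard to reconcile. Existence proofs for crack evolutions require moving the crack of a given deformation onto a nearby, possibly very irregular, set. This is normally done by reflecting or stretching the deformation, and both operations violate the constraint.

\subsection{State of the art}
The static theory of cavitation that we use is due to M\"uller and Spector \cite{MS}, Conti and De Lellis \cite{CDL}, and Henao and Mora-Corral \cite{HMC10,HMC12}. Mora-Corral \cite{MC} added a nucleation cost and obtained irreversible quasi-static evolutions for compressible materials.

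For the fracture model of Francfort and Marigo \cite{FMa}, evolutions were constructed by Dal Maso and Toader \cite{DMT} among planar compact cracks with a bounded number of components, and by Francfort and Larsen \cite{FL} in a weak formulation, by means of their jump transfer lemma. Nonlinear elasticity was treated in \cite{DFT} and, with non-interpenetration, in \cite{DML,Laz}. Bresciani and Friedrich \cite{BF} combined cavities and cracks in a planar model driven by body forces. None of these results allows for incompressibility.

Recently, Bresciani and Lazzaroni \cite{BL} extended the theorem of \cite{MC} to incompressible materials, relocating cavitation points by volume-preserving diffeomorphisms. They explain in \cite[Section~1.3]{BL} that their original aim was an incompressible version of \cite{BF}, and that the required crack transfer seemed out of reach. They trace this difficulty back to \cite{FGL}.

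\subsection{Present contribution}
Theorem~\ref{thm:main} contains the main theorem of \cite{BL} and goes beyond it in two directions.

First, in the plane we allow for cracks along arbitrary paths. In particular, we obtain the incompressible version of \cite{BF}. The transfer uses no empty space in the deformed configuration, so it also applies when the lips of a crack are in contact or the body fills its container.

The idea is to give up changes of variables with gradient close to the identity. Our maps have large, but uniformly bounded, distortion on a set of vanishing area, which is harmless for the elastic energy. To construct them, we replace an approximating crack locally by a geodesic for a metric in which that crack is almost free of charge. The geodesic lies mostly on the crack and is a chord-arc curve with a controlled constant. After balancing the areas on its two sides, we can straighten it by an area-preserving bi-Lipschitz map.

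Second, without cracks and in any dimension, we construct the evolution directly, one nucleation at a time. This needs no change of variables in the reference configuration. We can therefore drop the control of the Mandel stress, let the stored energy depend measurably on the position, and take lower semicontinuous surface and nucleation densities. In both cases we also dispense with the uniform continuity of the Kirchhoff stress, and the data need only be of class $W^{1,1}$ in time.

Several ingredients are borrowed. The multiplicative treatment of the boundary datum comes from \cite{FMi}, and the passage from convergence of energies to convergence of powers from \cite{DFT,FMi}. Our covering argument descends from \cite{FL,FGL,BF}. Regularizing a separating set by a weighted minimization is an idea used by David and Semmes \cite{DS}. The area-preserving version of Tukia's Schoenflies theorem \cite{Tu} is due to Prasolov \cite{Pr}.

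Some restrictions remain. As in \cite{DMT,BF}, cracks are planar and have a bounded number of components. We exclude debonding along the Dirichlet boundary by letting the toughness blow up there; this plays the role of the unbreakable layer in \cite{DML}. As in \cite{MC,BL}, the energy must be superlinear in the cofactor, so the three-dimensional neo-Hookean model is not covered.

\subsection{Structure of the paper}
Section~\ref{sec:main} presents the model and the main result, which is proved in Section~\ref{sec:proof}. Appendix~\ref{app:A} concerns a reformulation of admissibility, and Appendix~\ref{app:B} area-preserving extensions.

\subsection{Notation and conventions}
The dimension is $N\ge2$. We write $\leb$ and $\Hs^k$ for the Lebesgue and Hausdorff measures, $\res$ for restriction of measures, and $y_\#$ for push-forward. For sets of finite perimeter we follow \cite{AFP}. The open $\delta$-neighborhood of a set $Z$ is $Z^\delta$. A continuum is a compact connected set. Compact sets converge in the Hausdorff metric, for which the empty set is isolated. A map is \emph{locally $L$-bi-Lipschitz} if every point has a neighborhood on which it is $L$-bi-Lipschitz, and \emph{incompressible} if its Jacobian determinant is $1$ almost everywhere. The constant $C$ may change at each occurrence.

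\section{Setting and main result}\label{sec:main}

\subsection{Variational modeling of cavitation}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, and let the container $\Xi$ be the closure of another one. Since the body may be cracked, we consider deformations $y\in W^{1,N-1}(O;\Xi)$ on an open, possibly disconnected, set $O\subset\Omega$. A property holds \emph{for almost every ball} if, for every $a\in O$, it holds for $B=B(a,r)$ for almost every $r\in(0,\dist(a,\partial O))$. The following notions are taken from \cite{MS,CDL,HMC10,HMC12}.

\begin{definition}[Degree and invertibility]
For almost every ball $B$, the degree $\deg(y,B,\cdot)$ is the compactly supported function in $BV(\R^N;\mathbb Z)$ such that
\begin{equation}\label{eq:deg}
\int_{\R^N}\deg(y,B,\xi)\dv g(\xi)\dd\xi=\int_{\partial B}g(y)\cdot(\cof Dy)\nu_B\dd\Hs^{N-1}\quad\text{for all }g\in C^1(\R^N;\R^N).
\end{equation}
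The topological image $\imt(y,B)$ is the set of density points of $\{\deg(y,B,\cdot)\ne0\}$. The map $y$ satisfies {\rm(INV)} in $O$ if, for almost every ball $B$, we have $y(x)\in\imt(y,B)$ for almost all $x\in B$ and $y(x)\notin\imt(y,B)$ for almost all $x\in O\setminus B$.
\end{definition}

\begin{definition}[Cavities and surface energy]
Let $y$ be incompressible and satisfy {\rm(INV)}. For $a\in O$, the sets $\imt(y,B(a,r))$ increase with $r$ outside a null set of radii, and their intersection is denoted by $E(y,a)$. The set of cavitation points is $C_y\coloneqq\{a\in O:\leb(E(y,a))>0\}$. Moreover, $\mathcal S(y)$ is the supremum of
\[
\int_O\big(D_x\Psi(x,y):\cof Dy+\dv_\xi\Psi(x,y)\det Dy\big)\dd x
\]
over all $\Psi\in C^\infty_{\rm c}(O\times\R^N;\R^N)$ with $|\Psi|\le1$.
\end{definition}

Let $\mathcal A$ be the family of finite subsets of $\ol\Omega$, which represent sets of flaw points. For $A\in\mathcal A$, we denote by $\mathcal Y(O,A)$ the class of incompressible $y\in W^{1,N-1}(O;\Xi)$ that satisfy (INV) in $O$, $\mathcal S(y)<+\infty$, and $C_y\subset A$. As in \cite{BL}, cavities are understood to lie in $\Xi$ up to null sets. This is automatic if $\R^N\setminus\Xi$ is connected; otherwise we regard it as part of the confinement condition.

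\subsection{Main result}
Fix an integer $m\ge0$. The class $\mathcal K_m$ of cracks consists of the compact sets $K\subset\ol\Omega$ with at most $m$ connected components and $\Hs^1(K)<+\infty$. Thus $\mathcal K_0=\{\emptyset\}$.

Let $\Gamma\subset\partial\Omega\cap\Xi$ be $\Hs^{N-1}$-measurable, possibly empty. The boundary datum and the body force satisfy, in the Bochner sense,
\begin{equation}\label{eq:data}
\begin{gathered}
w\in W^{1,1}(0,T;\Lip(\Xi;\R^N)),\qquad f\in W^{1,1}(0,T;L^1(\Omega;\R^N)),\\
\text{each $w_t$ is an incompressible bi-Lipschitz map of $\Xi$ onto itself.}
\end{gathered}
\end{equation}
We set $v_t\coloneqq\dot w_t\circ w_t^{-1}$. The admissible configurations at time $t$ are
\[
\mathcal C_t\coloneqq\{(y,A,K):A\in\mathcal A,\ K\in\mathcal K_m,\ y\in\mathcal Y(\Omega\setminus K,A),\ y=w_t\text{ on }\Gamma\setminus K\},
\]
where the last equality holds $\Hs^{N-1}$-almost everywhere for the trace. The energy is
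\[
\mathcal F(t,y,A,K)\coloneqq\mathcal G(y)+\mathcal H(y,K)+\mathcal I(A)+\mathcal J(K)-\int_\Omega f_t\cdot y\dd x,
\]
where
\begin{align*}
\mathcal G(y)&\coloneqq\int_{\Omega}W(x,Dy)\dd x,&\mathcal H(y,K)&\coloneqq\sum_{a\in C_y}\kappa(a)\per(E(y,a)),\\
\mathcal I(A)&\coloneqq\sum_{a\in A}\lambda(a),&\mathcal J(K)&\coloneqq\int_K\vartheta\dd\Hs^1.
\end{align*}
Here $Dy$ and $C_y$ refer to the open set $\Omega\setminus K$. The density $W\colon\Omega\times\SL(N)\to[0,+\infty)$ is a Borel function, and we assume the following, with $c,\alpha>0$.
\begin{itemize}
\item[(W1)] \emph{Growth:} $W(x,F)\ge c|F|^{N-1}+g_W(|\cof F|)$, where $g_W\ge0$ is superlinear at infinity.
\item[(W2)] \emph{Polyconvexity:} $W(x,F)=\widehat W(x,\mathrm M(F))$, where $\mathrm M(F)$ lists the minors of order at most $N-1$, and $\widehat W\ge0$ is Borel, and convex and lower semicontinuous in its second argument.
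\item[(W3)] \emph{Control of the Kirchhoff stress:} $W(x,\cdot)$ is of class $C^1$ on the manifold $\SL(N)$, and $|DW(x,F):(XF)|\le\alpha|X|(W(x,F)+1)$ for all traceless $X$.
\item[($\kappa\lambda$)] The functions $\kappa,\lambda\colon\ol\Omega\to[c,+\infty]$ are lower semicontinuous.
\end{itemize}
The next assumptions are needed only in the presence of cracks.
\begin{itemize}
\item[(K1)] For every $L$ there is $C(L)$ such that $W(x',FG)\le C(L)(W(x,F)+1)$ for all $x,x'\in\Omega$ and $F,G\in\SL(N)$ with $|G|\le L$.
\item[(K2)] The function $\kappa\colon\ol\Omega\to[c,+\infty]$ is continuous.
\item[(K3)] The toughness $\vartheta\colon\ol\Omega\to[c,+\infty]$ is continuous, $\vartheta=+\infty$ on $\Gamma$, and $\vartheta\le C\dist(\cdot,\partial\Omega)^{-\beta}$ in $\Omega$ for some $\beta\in(0,1)$.
\end{itemize}
For example, one may take $\vartheta=1$ if $\Gamma=\emptyset$, and $\vartheta=1+\dist(\cdot,\Gamma)^{-1/2}$ otherwise. For $N=2$, all assumptions on $W$ hold for $W(x,F)=\mu(x)|F|^p$ with $p>1$ and $\mu$ a Borel function lying between two positive constants.

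A configuration $(y,A,K)\in\mathcal C_t$ is \emph{stable at time $t$} if its energy is finite and
\[
\mathcal F(t,y,A,K)\le\mathcal F(t,\wt y,\wt A,\wt K)\quad\text{for all }(\wt y,\wt A,\wt K)\in\mathcal C_t\text{ with }\wt A\supset A,\ \wt K\supset K.
\]

\begin{theorem}[Existence of irreversible quasi-static evolutions]\label{thm:main}
Assume \eqref{eq:data}, {\rm(W1)--(W3)}, $(\kappa\lambda)$, and one of the following:
\begin{enumerate}[\rm(a)]
\item $N\ge2$ and $m=0$;
\item $N=2$, $m\ge1$, and {\rm(K1)--(K3)} hold.
\end{enumerate}
Let $(y^0,A^0,K^0)$ be stable at time $0$. Then there is a measurable map $t\mapsto(y_t,A_t,K_t)\in\mathcal C_t$ on $[0,T]$ with these properties:
\begin{enumerate}[\rm(i)]
\item \emph{Initial condition:} $(y_0,A_0,K_0)=(y^0,A^0,K^0)$.
\item \emph{Irreversibility:} $A_s\subset A_t$ and $K_s\subset K_t$ whenever $s<t$.
\item \emph{Minimality:} $(y_t,A_t,K_t)$ is stable at time $t$ for every $t\in[0,T]$.
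\item \emph{Power balance:} $e(t)\coloneqq\mathcal F(t,y_t,A_t,K_t)$ is absolutely continuous and, for almost every $t$,
\begin{equation}\label{eq:power}
\begin{split}
e'(t)={}&\int_\Omega DW(x,Dy_t):D(v_t\circ y_t)\dd x-\int_\Omega\big(\dot f_t\cdot y_t+f_t\cdot v_t(y_t)\big)\dd x\\
&+\sum_{a\in C_{y_t}}\kappa(a)\int_{\partial^*E(y_t,a)}\dv^{\partial^*E(y_t,a)}v_t\dd\Hs^{N-1}.
\end{split}
\end{equation}
\end{enumerate}
Moreover, $A_t=A^0\cup\bigcup_{s\le t}C_{y_s}$ for all $t$, and $e$ is Lipschitz if $\dot w$ and $\dot f$ are essentially bounded.
\end{theorem}

Measurability refers to the $L^1$ distance for deformations and to the Hausdorff distance for sets. In case (a), it also holds for the weak topology of $W^{1,N-1}$.

\begin{remark}
The main theorem of \cite{BL} is contained in case (a), with $f=0$. Indeed, the hypotheses made there imply (W3), as recalled in \cite[Section~2.2]{BL}. (The condition $\det Dw_t=1$ is written there on $\Omega$, but it is used on $\Xi$.) Case (a) also covers the fibre-reinforced energy $|F|^p+|Fe_1|^q$ with $N-1<p<q<N$. This energy violates (K1), and hence the Mandel control $|F^\top DW(F)|\le C(W(F)+1)$ required in \cite{BL}, because for homogeneous materials the latter implies (K1) by Gronwall's lemma.

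Case (b) with $\Gamma=\emptyset$, $w_t=\id$, $\kappa=\lambda=\vartheta=1$, and $\Xi$ a closed disc is the incompressible counterpart of the existence theorem in \cite{BF}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Sections~\ref{sec:red} and~\ref{sec:struct} are common to both cases. We construct evolutions satisfying (i)--(iv) in Section~\ref{sec:a} for case (a), and in Sections~\ref{sec:transfer}--\ref{sec:b} for case (b). The remaining claims are proved in Section~\ref{sec:end}.

\subsection{Reduction to time-independent boundary conditions}\label{sec:red}
We use the following description of admissibility. It is essentially contained in \cite{CDL,HMC12}; details are given in Appendix~\ref{app:A}.

\begin{lemma}[Admissible deformations]\label{lem:char}
A map $y\in W^{1,N-1}(O;\Xi)$ belongs to $\mathcal Y(O,A)$ if and only if there are sets $E_a$ of finite perimeter, for $a\in A\cap O$, such that
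\begin{gather}
y_\#(\leb\res O)+\sum_a\leb\res E_a\le\leb\res\Xi,\label{eq:c1}\\
\int_O\big(g(y)\cdot(\cof Dy)D\phi+\phi\,(\dv g)(y)\big)\dd x+\sum_a\phi(a)\int_{E_a}\dv g\dd\xi=0\label{eq:c2}
\end{gather}
for all $\phi\in C^1_{\rm c}(O)$ and $g\in C^1(\R^N;\R^N)$. In that case $E(y,a)=E_a$ up to null sets.
\end{lemma}

\begin{lemma}[Changes of variables]\label{lem:cv}
Let $y\in\mathcal Y(O,A)$.
\begin{enumerate}[\rm(i)]
\item If $u$ is an incompressible bi-Lipschitz map of $\Xi$ onto itself, then $u\circ y\in\mathcal Y(O,A)$ and $E(u\circ y,a)=u(E(y,a))$ up to null sets.
\item Let $O'\subset\Omega$ be open and let $\psi\colon O'\to O$ be injective, incompressible, and locally $L$-bi-Lipschitz. If $A'\in\mathcal A$ and $C_y\subset\psi(A'\cap O')$, then $y\circ\psi\in\mathcal Y(O',A')$ and $E(y\circ\psi,a)=E(y,\psi(a))$ up to null sets.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases \eqref{eq:c1} is preserved, since $u$ and $\psi$ preserve measure. It remains to check \eqref{eq:c2}.

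(i) By \eqref{eq:c1}, preimages under $y$ of null sets are null, so the chain rule holds. Extend $u$ to a Lipschitz map on $\R^N$. By the Piola identity, the locally bounded field $\hat g\coloneqq(\cof Du)^\top g(u)$ has distributional divergence $(\dv g)(u)\det Du$. Mollification and dominated convergence show that \eqref{eq:c2} holds for $y$ and $\hat g$. This is \eqref{eq:c2} for $u\circ y$ and $g$.

(ii) By mollification, \eqref{eq:c2} extends to compactly supported Lipschitz test functions. The map $\psi$ is a homeomorphism onto an open set. Given $\phi\in C^1_{\rm c}(O')$, we can thus test with $\phi\circ\psi^{-1}$, extended by zero. We then change variables, using $\cof D\psi=(D\psi)^{-\top}$.
\end{proof}

Following \cite{FMi}, we write $y=w_t\circ z$. Let $\mathcal Q$ be the set of states $q=(z,A,K)$ with $A\in\mathcal A$, $K\in\mathcal K_m$, $z\in\mathcal Y(\Omega\setminus K,A)$, $z=\id$ on $\Gamma\setminus K$, and
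\[
\M(q)\coloneqq1+\mathcal G(z)+\mathcal H(z,K)+\mathcal I(A)+\mathcal J(K)<+\infty.
\]
It is a subset of the Polish space $\mathcal X$ of triples formed by a map in $L^1(\Omega;\R^N)$ and two compact subsets of $\ol\Omega$. Set
\[
\Fh(t,q)\coloneqq\mathcal F(t,w_t\circ z,A,K),\qquad \E(t,q)\coloneqq\Fh(t,q)-\mathcal I(A)-\mathcal J(K).
\]
We write $\wt q\succeq q$ if $\wt A\supset A$ and $\wt K\supset K$, and in that case we put $\mathcal D(q,\wt q)\coloneqq\mathcal I(\wt A\setminus A)+\mathcal J(\wt K\setminus K)$.

By Lemma~\ref{lem:cv}(i) and \eqref{eq:WG}--\eqref{eq:per} below, composition with $w_t$ identifies $\mathcal Q$ with the configurations of finite energy in $\mathcal C_t$. Stability of $q$ at time $t$ becomes
\begin{equation}\label{eq:stab}
\E(t,q)\le\E(t,\wt q)+\mathcal D(q,\wt q)\quad\text{for all }\wt q\in\mathcal Q\text{ with }\wt q\succeq q.
\end{equation}
We denote by $q^0$ the state corresponding to the initial datum.

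\subsection{Structural properties}\label{sec:struct}
Let $\mathcal T\subset(0,T)$ be a Borel set of full measure on which $w$ and $f$ are differentiable in norm, and let $\rho(t)\coloneqq\|\dot w_t\|_{\Lip}+\|\dot f_t\|_{L^1}$.

\begin{proposition}[Energetic control of the power]\label{prop:power}
For all $q\in\mathcal Q$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:control}
C^{-1}\M(q)-C\le\Fh(t,q)\le C\M(q),\qquad|\E(t,q)-\E(s,q)|\le C\M(q)\int_s^t\rho.
\end{equation}
For $t\in\mathcal T$, the derivative $\partial_t\E(t,q)$ exists, equals the right-hand side of \eqref{eq:power} with $y_t=w_t\circ z$, and satisfies $|\partial_t\E(t,q)|\le C\rho(t)\M(q)$. The difference quotients at $t$ converge uniformly on each family of states on which $\M$ is bounded and the functions $W(\cdot,D(w_t\circ z))$ are equi-integrable.
\end{proposition}

\begin{proof}
The assertions are immediate for the load term, because $\Xi$ is bounded.

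\emph{Step 1: Estimates.} The maps $w_t$ are uniformly bi-Lipschitz, since $(Dw_t)^{-1}=(\cof Dw_t)^\top$ and $\Xi$ is the closure of a Lipschitz domain. Every $G\in\SL(N)$ with $|G|\le L$ is joined to the identity matrix by a path $G(\cdot)$ in $\SL(N)$ with $\int|G'G^{-1}|\le C(L)|G-\mathrm{Id}|$. Thus (W3) and Gronwall's lemma give
\begin{equation}\label{eq:WG}
|W(x,GF)-W(x,F)|\le C(L)|G-\mathrm{Id}|\,(W(x,F)+1).
\end{equation}
A bi-Lipschitz map $u$ of $\Xi$ onto itself carries the essential boundary of a set $E\subset\Xi$ onto that of $u(E)$. If $E$ has finite perimeter, the area formula yields
\begin{equation}\label{eq:per}
\per(u(E))=\int_{\partial^*E}J^{\partial^*E}u\dd\Hs^{N-1},
\end{equation}
where the tangential Jacobian satisfies $|J^{\partial^*E}u-1|\le C(L)\Lip(u-\id)$ if $\Lip(u)\le L$. Applying these facts to $w_t$, $w_t^{-1}$, and $w_t\circ w_s^{-1}$ proves \eqref{eq:control}.

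\emph{Step 2: Differentiability.} Let $t\in\mathcal T$ and $y=w_t\circ z$. In the Lipschitz norm,
\[
u_h\coloneqq w_{t+h}\circ w_t^{-1}=\id+hv_t+o(h).
\]
In particular, $Dv_t$ is traceless. Also, $J^{\partial^*E}u_h=1+h\dv^{\partial^*E}v_t+o(h)$ holds $\Hs^{N-1}$-almost everywhere on $\partial^*E$, with a remainder that is uniform in the point and in $E$. This settles the cavitation energy.

For the elastic energy, consider
\[
r_h\coloneqq h^{-1}\big(W(x,Du_h(y)Dy)-W(x,Dy)\big)-DW(x,Dy):(Dv_t(y)Dy).
\]
By \eqref{eq:WG} and (W3), $|r_h|\le C(t)(W(x,Dy)+1)$ for small $h$. On $\{|Dy|\le R\}$, the $C^1$ regularity of $W(x,\cdot)$ bounds $|r_h|$ by a function $\omega_R(x,h)$ that does not depend on $y$ and tends to zero with $h$ for every $x$. Finally, $\leb(\{|Dy|>R\})\le C\M(q)/R^{N-1}$. Egorov's theorem and equi-integrability therefore give $\int_\Omega|r_h|\dd x\to0$, with the stated uniformity. The bound on $\partial_t\E$ follows from its formula and (W3).
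\end{proof}

\begin{proposition}[Compactness and convergence of the power]\label{prop:comp}
Every sequence in $\mathcal Q$ on which $\M$ is bounded has a subsequence converging in $\mathcal X$ to an element of $\mathcal Q$. If $q_n\to q$ with $\M(q_n)$ bounded and $t_n\to t$, then
\[
\E(t,q)\le\liminf_n\E(t_n,q_n),\quad\mathcal I(A)\le\liminf_n\mathcal I(A_n),\quad\mathcal J(K)\le\liminf_n\mathcal J(K_n).
\]
If, in addition, $t\in\mathcal T$ and $\E(t,q_n)\to\E(t,q)$, then $\partial_t\E(t,q_n)\to\partial_t\E(t,q)$.
\end{proposition}

\begin{proof}
By \eqref{eq:control} we may take $t_n=t$. Put $y_n\coloneqq w_t\circ z_n$. In the first two steps we pass to subsequences freely.

\emph{Step 1: Compactness.} We can assume $K_n\to K$. Go\l\k{a}b's theorem \cite[Corollary~3.3]{DMT} states that $K\in\mathcal K_m$ and $\Hs^1(K\cap U)\le\liminf_n\Hs^1(K_n\cap U)$ for every open $U$. Since $\lambda\ge c$, we can also assume that $A_n$ consists of a fixed number of distinct points $a_{n,i}\to a_i$. Let $A$ be the set of their limits.

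Each compact subset of $\ol\Omega\setminus K$ is eventually disjoint from $K_n$. By (W1), the cofactors of $Dy_n$ are equi-integrable; for $N=2$, so are the gradients. Hence $y_n\to y$ in $L^1(\Omega)$ for some $y\in W^{1,N-1}(\Omega\setminus K;\Xi)$. The minors of order at most $N-1$ converge in distributions on $\Omega\setminus K$, and therefore weakly in $L^1(\Omega)$. Weak continuity of traces gives $y=w_t$ on $\Gamma\setminus K$.

Let $E_{n,i}\coloneqq E(y_n,a_{n,i})$ if $a_{n,i}\in\Omega\setminus K_n$, and $E_{n,i}\coloneqq\emptyset$ otherwise. These sets have bounded perimeters, so $E_{n,i}\to E_i$ in measure. We can now pass to the limit in \eqref{eq:c1} and \eqref{eq:c2}. The first relation shows that the $E_i$ are essentially disjoint, and both hold for $y$ with $E_a\coloneqq\bigcup_{a_i=a}E_i$. Thus $y\in\mathcal Y(\Omega\setminus K,A)$.

\emph{Step 2: Semicontinuity.} The inequalities for $\mathcal I$ and $\mathcal H$ follow from $(\kappa\lambda)$ and from the subadditivity and semicontinuity of the perimeter. For $\mathcal J$, apply Go\l\k{a}b's theorem to the superlevel sets of $\vartheta$ and integrate. By (W2),
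\begin{equation}\label{eq:lscB}
\int_BW(x,Dy)\dd x\le\liminf_n\int_BW(x,Dy_n)\dd x\quad\text{for every measurable }B\subset\Omega.
\end{equation}
The load term converges. In particular, the limit has finite energy and defines an element of $\mathcal Q$.

\emph{Step 3: The power.} If $\E(t,q_n)\to\E(t,q)$, then $\mathcal G(y_n)\to\mathcal G(y)$ by Step~2. Using \eqref{eq:lscB} for $B$ and $\Omega\setminus B$, we see that $W(\cdot,Dy_n)\rightharpoonup W(\cdot,Dy)$ in $L^1(\Omega)$. These functions are therefore equi-integrable. By Proposition~\ref{prop:power} and semicontinuity at time $t+h$,
\[
\liminf_n h\,\partial_t\E(t,q_n)\ge\E(t+h,q)-\E(t,q)-o(|h|)=h\,\partial_t\E(t,q)-o(|h|).
\]
Taking $h$ of either sign concludes the proof.
\end{proof}

\subsection{Evolutions without cracks}\label{sec:a}
Let $m=0$, and omit $K$ from the notation. Define
\[
\mathfrak e(t,A)\coloneqq\inf\{\Fh(t,z,A):(z,A)\in\mathcal Q\}.
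\]
By Propositions~\ref{prop:power} and~\ref{prop:comp}, either $\mathfrak e(\cdot,A)\equiv+\infty$, or the infimum is always attained and $\mathfrak e(\cdot,A)$ is absolutely continuous. In the latter case, if $z$ is a minimizer at time $t$, then $\Fh(\cdot,z,A)$ touches $\mathfrak e(\cdot,A)$ from above at $t$. Hence, for almost every $t$ and every minimizer $z$,
\begin{equation}\label{eq:env}
\partial_t\mathfrak e(t,A)=\partial_t\E(t,z,A),\qquad|\partial_t\mathfrak e(t,A)|\le C\rho(t)\big(\mathfrak e(t,A)+C\big),
\end{equation}
with $C$ independent of $A$. Call $A$ stable at $t$ if $\mathfrak e(t,A)$ is finite and $\mathfrak e(t,A)\le\mathfrak e(t,\wt A)$ for all $\wt A\supset A$. The set of such times is closed.

Set $t_0\coloneqq0$, so that $A^0$ is stable at $t_0$. Given $A^j$ stable at $t_j$, let $t_{j+1}\in[t_j,T]$ be the largest time such that $A^j$ is stable throughout $[t_j,t_{j+1}]$. If $t_{j+1}=T$, we stop. Otherwise there are $s_n\downarrow t_{j+1}$ and states $(z_n,B_n)$ with $B_n\supsetneq A^j$ and $\Fh(s_n,z_n,B_n)<\mathfrak e(s_n,A^j)$. By Proposition~\ref{prop:comp}, a subsequence converges to a state $(z,A^{j+1})$ with $A^{j+1}\supset A^j$ and
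\[
\E(t_{j+1},z,A^{j+1})+\max\{\mathcal I(A^{j+1}),\ \mathcal I(A^j)+c\}\le\mathfrak e(t_{j+1},A^j).
\]
The second entry of the maximum shows that $A^{j+1}\ne A^j$. The first one, together with the stability of $A^j$, shows that $\mathfrak e(t_{j+1},A^{j+1})=\mathfrak e(t_{j+1},A^j)$. Consequently $A^{j+1}$ is stable at $t_{j+1}$, and we can iterate.

The energy does not jump when the set is changed. Thus \eqref{eq:env} and Gronwall's lemma bound $\mathfrak e(t_j,A^j)$ independently of $j$. Since $\mathcal I(A^j)\ge cj$, the procedure stops after finitely many steps. Put $q_0\coloneqq q^0$ and, for $t\in(t_j,t_{j+1}]$, put $q_t\coloneqq(z_t,A^j)$ with $z_t$ any minimizer. Properties (i)--(iii) hold by construction, and (iv) follows from \eqref{eq:env}.

\subsection{Crack and cavity transfer}\label{sec:transfer}
In this subsection and the next we work in case (b).

\begin{proposition}[Incompressible crack transfer]\label{prop:transfer}
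Let $K_n,K,\wt K\in\mathcal K_m$ satisfy $K_n\to K\subset\wt K$, $\sup_n\Hs^1(K_n)<+\infty$, and $\mathcal J(\wt K)<+\infty$. Let $\varepsilon>0$. Then there are $L\ge1$, numbers $\delta_n\to0$ and, for large $n$, cracks $\wt K_n\in\mathcal K_m$ and maps $\psi_n\colon\Omega\setminus\wt K_n\to\Omega\setminus\wt K$ such that:
\begin{enumerate}[\rm(i)]
\item $\psi_n$ is injective, incompressible, and locally $L$-bi-Lipschitz;
\item $K_n\subset\wt K_n\subset\wt K^{\delta_n}$, and $\psi_n=\id$ outside $\wt K^{\delta_n}$ as well as in a neighborhood of $\Gamma$;
\item $\limsup_n\mathcal J(\wt K_n\setminus K_n)\le\mathcal J(\wt K\setminus K)+\varepsilon$.
\end{enumerate}
\end{proposition}

The proof relies on a construction in the square $Q\coloneqq(-1,1)^2$, whose midline is $I\coloneqq[-1,1]\times\{0\}$. Let $\Pi$ be either $\R^2$ or $\{x_2>0\}$; these model interior and boundary points of $\Omega$. For $\eta\in(0,1/32)$, set
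\[
R\coloneqq([-1,1]\times[-\eta,\eta])\cap\ol\Pi,\qquad V\coloneqq R\cap\partial Q.
\]
Thus $V$ consists of two short vertical segments.

\begin{lemma}[Transfer in a square]\label{lem:square}
There is $L=L(\eta)$ with the following property. Let $\Sigma$ be a continuum with $V\subset\Sigma\subset R$ and $\Hs^1(\Sigma)\le2/\eta$. Let $Y\subset R$ be a compact set all of whose components meet $V$. Then there are a continuum $H$ with $V\subset H\subset\ol Q\cap\ol\Pi$ and an injective, incompressible, locally $L$-bi-Lipschitz map $\psi\colon\Pi\setminus H\to\Pi\setminus Y$, which sends points of $Q$ into $Q$ and is the identity outside $Q$, such that
\begin{equation}\label{eq:H}
\Hs^1(H\setminus\Sigma)\le8\sqrt\eta+L\,\Hs^1(Y\setminus I).
\end{equation}
\end{lemma}

\begin{proof}
Let $b\coloneqq\sqrt{2\eta}$, so that $\eta<b<1/4$. In Steps 1--3 we take $\Pi=\R^2$.

\emph{Step 1: A chord-arc curve lying mostly on $\Sigma$.} Set $R'\coloneqq[-1+2b,1-2b]\times[-\eta,\eta]$ and $p^\pm\coloneqq(\pm(1-2b),0)$. Among Lipschitz paths in $R'$ from $p^-$ to $p^+$, we minimize
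\[
\ell(\gamma)\coloneqq\int\big(\eta^2+\chi_{\R^2\setminus\Sigma}(\gamma)\big)|\gamma'|\dd s.
\]
The weight is lower semicontinuous and bounded away from zero, so a minimizer $\gamma_0$ exists. Being a continuum of finite length, $\Sigma$ contains a simple arc joining the two components of $V$. A subarc of it crosses $R'$ from left to right. Joining its ends vertically to $p^\pm$, we find
\[
\ell(\gamma_0)\le\eta^2\cdot2/\eta+2\eta(1+\eta^2)\le5\eta.
\]
Parametrize $\gamma_0$ by arc length. Since $R'$ is convex, we may compare each subpath with its chord, which gives
\[
\eta^2|s-s'|\le(1+\eta^2)|\gamma_0(s)-\gamma_0(s')|.
\]
Thus $\gamma_0$ is a simple arc with chord-arc constant $C(\eta)$, and $\Hs^1(\gamma_0\setminus\Sigma)\le5\eta$.

\emph{Step 2: Balancing the areas.} For $\sigma\in[-1,1]$, let $\gamma$ be the concatenation of the segment from $(-1,0)$ to $p^-$, the arc $\gamma_0$, and the graph of
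\[
x_1\mapsto\sigma\dist(x_1,\{1-2b,1\}),\qquad x_1\in[1-2b,1].
\]
This arc divides $Q$ into two Jordan domains, $U^+$ above and $U^-$ below. For $\sigma=0$ it lies in $R$, so the area of $U^+$ differs from $2$ by at most $2\eta$. Passing from $0$ to $\sigma$ changes that area by $-\sigma b^2=-2\eta\sigma$. We can therefore choose $\sigma$ so that both domains have area $2$. Moreover,
\begin{equation}\label{eq:gamma}
\Hs^1(\gamma\setminus\Sigma)\le5\eta+(2+2\sqrt2)b\le8\sqrt\eta.
\end{equation}
The two added pieces are $1$-Lipschitz graphs lying to the left and to the right of $R'$. If $x$ belongs to one of them and $x'$ to another piece of $\gamma$, the length from $x$ to the corresponding junction $p^\pm$ is at most $\sqrt2|x_1-x_1'|$. It follows that $\gamma$ is also chord-arc with a constant $C(\eta)$.

\emph{Step 3: Extension.} Define $\varphi$ on $I$ as the constant-speed parametrization of $\gamma$, and on $\partial Q$ as the identity. We claim that $\varphi$ is $C(\eta)$-bi-Lipschitz on $I\cup\partial Q$. On each of the two sets this is clear. Both $I$ and $\gamma$ lie in $\{|x_2|\le\min\{1-|x_1|,1/4\}\}$, and for $x$ in this region and $x'\in\partial Q$ we have
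\[
|x-x'|\le\min_{p=(\pm1,0)}\big(|x-p|+|p-x'|\big)\le5|x-x'|.
\]
Since $|\varphi(x)-p|$ and $|x-p|$ are comparable for $x\in I$ and $p=(\pm1,0)$, the claim follows.

By Theorem~\ref{thm:ext}, $\varphi$ extends to incompressible $C(\eta)$-bi-Lipschitz maps from the two closed halves of $Q$ onto $\ol{U^\pm}$. These agree on $I$. Together with the identity outside $Q$, they form an incompressible $L(\eta)$-bi-Lipschitz homeomorphism $\varphi$ of the plane. Set $H\coloneqq\varphi(Y\cup I\cup V)$ and $\psi\coloneqq\varphi^{-1}$. Then $H$ is a continuum, and \eqref{eq:H} follows from \eqref{eq:gamma} and $\varphi(V)=V\subset\Sigma$.

\emph{Step 4: The half-plane.} Let $\Pi=\{x_2>0\}$. The square $P\coloneqq[0,b]^2$ has the same area as $R$, and
\[
\psi_P(x)\coloneqq(2x_1/b-1,\ \eta x_2/b)
\]
is an incompressible map of $P$ onto $R$. The polygons $(Q\cap\Pi)\setminus P$ and $(-1,1)\times(\eta,1)$ also have equal areas, and their boundaries share the arc $\partial Q\cap\{x_2\ge\eta\}$. Choose a piecewise affine homeomorphism between these boundaries that is the identity on this arc, and extend it by Theorem~\ref{thm:ext}. Let $\psi$ be this extension on the first polygon, $\psi_P$ in the interior of $P$, and the identity outside $Q$. Away from $V\cup\partial P$, it is injective, incompressible, and locally $L(\eta)$-bi-Lipschitz.

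Set $H\coloneqq\Sigma\cup\partial P\cup\psi_P^{-1}(Y)$. The continuum $\Sigma$ meets $\{0\}\times[0,\eta]\subset\partial P$, and each component of $\psi_P^{-1}(Y)$ meets $\partial P$. Hence $H$ is a continuum. By construction $\psi(\Pi\setminus H)$ avoids $Y$. Finally, \eqref{eq:H} holds because $\psi_P^{-1}(I)\subset\partial P$ and $4b\le8\sqrt\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
If $K=\emptyset$, then $K_n=\emptyset$ for large $n$, and we take $\wt K_n=\wt K$ and $\psi_n=\id$. Assume that $K\ne\emptyset$.

\emph{Step 1: Flattening.} The set $K$ is countably rectifiable, and $\Hs^1(K\cap\{\vartheta=+\infty\})=0$. By inner regularity, there are finitely many disjoint compact sets $Z_j\subset K\cap\{\vartheta<+\infty\}$ with
\begin{equation}\label{eq:Z}
\mathcal J\Big(K\setminus\bigcup_jZ_j\Big)\le\varepsilon/2,
\end{equation}
each contained in a rotated Lipschitz graph. We can require that either $Z_j\subset\Omega$, or $\Omega$ coincides near $Z_j$ with the region above that graph. Fix disjoint neighborhoods of the $Z_j$ on whose closures in $\ol\Omega$ the function $\vartheta$ is bounded. They have positive distance from $\Gamma$.

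A rotation followed by a shear $(x_1,x_2)\mapsto(x_1,x_2-h_j(x_1))$ is an incompressible bi-Lipschitz map of the plane taking the $j$-th graph to the horizontal axis. In Steps 2 and 3 we fix $Z=Z_j$ and work in these coordinates, in which $\Omega$ coincides with $\Pi$ near $Z$. Constants $C$ may depend on the choices made so far and on $\sup_n\Hs^1(K_n)$, but not on $n$ or on the parameters $\eta$ and $r$ below.

\emph{Step 2: Selection of squares.} Fix $\eta\in(0,1/32)$. For small $r>0$, consider those squares
\[
Q_i\coloneqq(2i(1+\eta)r,0)+rQ,\qquad i\in\mathbb Z,
\]
that meet $Z$. Let $I_i,R_i,V_i$ be the corresponding copies of $I,R,V$. There are at most $C/r$ such squares, their mutual distances are at least $2\eta r$, and they cover $Z$ up to length $C\eta$. Since $Z$ is compact,
\[
\omega(r)\coloneqq\Hs^1\Big(\big(\wt K\cup(\R\times\{0\})\big)\cap(Z^{3r}\setminus Z)\Big)\to0\quad\text{as }r\to0.
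\]
Given $n$, we discard $Q_i$ if one of the following occurs:
\begin{enumerate}[(1)]
\item $\Hs^1(I_i\setminus Z)\ge\eta r$;
\item $\wt K\cap\ol{Q_i}$ contains a point $x$ with $|x_2|\ge\eta r$;
\item $\Hs^1(K_n\cap\ol{Q_i})>r/\eta$;
\item $Q_i$ contains a component of $K_n$ or of $\wt K$.
\end{enumerate}
Conditions (1), (3), and (4) concern at most $\omega(r)/(\eta r)$, $C\eta/r$, and $2m$ squares, respectively. For (2), choose one point $x$ in each such square. The balls $B(x,\eta r)$ are disjoint and contained in $Z^{3r}\setminus Z$. At most $m$ of them contain a whole component of $\wt K$, and each of the others meets $\wt K$ in length at least $\eta r$. So (2) concerns at most $m+\omega(r)/(\eta r)$ squares. From now on $i$ ranges over the retained squares, and we have
\begin{equation}\label{eq:lost}
\Hs^1\Big(Z\setminus\bigcup_iQ_i\Big)\le C\eta+4\omega(r)/\eta+6mr.
\end{equation}
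For fixed $r$ and all large $n$, the convergence $K_n\to K\subset\wt K$ and the failure of (2) imply
\begin{equation}\label{eq:close}
K_n\cap\ol{Q_i}\subset R_i\quad\text{for all retained squares},\qquad Z\subset(K_n)^{\eta r}.
\end{equation}
We choose $r=r_n\to0$ so slowly that \eqref{eq:close} holds for all large $n$.

\emph{Step 3: Local construction.} Every component of $K_n\cap\ol{Q_i}$ meets $\partial Q_i$, by the failure of (4) and the boundary bumping theorem for continua. Hence it meets $V_i$. The same applies to $Y_i\coloneqq\wt K\cap\ol{Q_i}\subset R_i$. In particular, $V_i\cup(K_n\cap\ol{Q_i})$ is the union of two possibly equal continua $\Sigma^-$ and $\Sigma^+$, containing the left and the right component of $V_i$.

By \eqref{eq:close} and the failure of (1), every $x\in I_i$ is within $2\eta r$ of a point of $K_n$. If this point is outside $\ol{Q_i}$, then $x$ is within $2\eta r$ of $V_i$. Thus the two nonempty closed sets $\{x\in I_i:\dist(x,\Sigma^\pm)\le2\eta r\}$ cover $I_i$, and so they intersect. Joining $\Sigma^-$ to $\Sigma^+$ by a segment of length at most $4\eta r$, we obtain a continuum $\Sigma_i$ with
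\[
V_i\subset\Sigma_i\subset R_i,\qquad\Hs^1(\Sigma_i\setminus K_n)\le8\eta r,\qquad\Hs^1(\Sigma_i)\le r/\eta+8\eta r\le2r/\eta.
\]
After rescaling, Lemma~\ref{lem:square} applies to $\Sigma_i$ and $Y_i$. The resulting continua $H_i$ satisfy
\begin{equation}\label{eq:new}
\sum_i\Hs^1(H_i\setminus K_n)\le C\sqrt\eta+L(\eta)\,\omega(r_n).
\end{equation}

\emph{Step 4: Global construction.} We return to the original coordinates and let $i$ range over the retained squares of all the $Z_j$. For large $n$, the sets $\ol{Q_i}$ are disjoint and lie in the neighborhoods fixed in Step~1. Define
\[
K_n'\coloneqq\Big(\wt K\setminus\bigcup_iQ_i\Big)\cup\bigcup_iH_i.
\]
On $\Omega\setminus K_n'$, let $\psi_n$ be the map from Lemma~\ref{lem:square} in each $Q_i$, and the identity elsewhere. It takes values in $\Omega\setminus\wt K$ and satisfies (i) with a constant independent of $n$. By \eqref{eq:Z}, \eqref{eq:lost}, and \eqref{eq:new},
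\[
\limsup_n\mathcal J(K_n'\setminus K_n)\le\mathcal J(\wt K\setminus K)+\varepsilon/2+C\sqrt\eta.
\]
We take $\eta$ so small that $C\sqrt\eta\le\varepsilon/2$.

The compact set $K_n'$ has at most $m$ components. Otherwise, split it into $m+1$ disjoint nonempty compact sets, and add to each of them those $\ol{Q_i}$ for which it contains $H_i$. Since $\wt K\cap\partial Q_i\subset V_i\subset H_i$, we have $K_n'\cap\ol{Q_i}=H_i$, so the enlarged sets are still disjoint. They partition $\wt K\cup\bigcup_i\ol{Q_i}$. This is impossible, because every $Q_i$ meets $\wt K\in\mathcal K_m$.

It remains to attach $K_n$. Two points of $\ol\Omega$ at a small distance $d$ can be joined in $\ol\Omega$ by a curve $\gamma$ of length at most $Cd$ with $\mathcal J(\gamma)\le Cd^{1-\beta}$. Indeed, if one of them is at distance at least $2d$ from $\partial\Omega$, we use a segment. Otherwise we first move both points by $Cd$ in the inward vertical direction of a Lipschitz chart. In either case the estimate follows from (K3).

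Now $\sup_{x\in K_n}\dist(x,K_n')\to0$. We join each of the at most $m$ components of $K_n$ to $K_n'$ by such a curve, at a total cost that tends to zero. Let $\wt K_n$ be the union of $K_n$, $K_n'$, and these curves, and restrict $\psi_n$ to $\Omega\setminus\wt K_n$. Then $\wt K_n\in\mathcal K_m$, and (ii) and (iii) hold.
\end{proof}

\begin{proposition}[Mutual recovery sequences]\label{prop:mrs}
Let $q_n\to q$ in $\mathcal Q$ with $\M(q_n)$ bounded. Let $\wt q\in\mathcal Q$ with $\wt q\succeq q$, let $t\in[0,T]$, and let $\varepsilon>0$. For large $n$ there are $\wt q_n\in\mathcal Q$ with $\wt q_n\succeq q_n$ such that
\[
\E(t,\wt q_n)\to\E(t,\wt q),\qquad\limsup_n\mathcal D(q_n,\wt q_n)\le\mathcal D(q,\wt q)+\varepsilon.
\]
\end{proposition}

\begin{proof}
Take $\wt K_n$ and $\psi_n$ from Proposition~\ref{prop:transfer}, and set $\wt A_n\coloneqq A_n\cup(\wt A\setminus A)$. This gives the bound on $\mathcal D$.

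For $a\in C_{\wt z}\cap A$ choose $a_n\in A_n$ with $a_n\to a$, and for $a\in C_{\wt z}\setminus A$ put $a_n\coloneqq a$. Fix a smooth function $\theta$ equal to $\pi$ on $[0,1/2]$ and to $0$ on $[3/4,+\infty)$. If $d_n\coloneqq|a_n-a|>0$, rotate each circle of radius $s$ about $(a+a_n)/2$ by the angle $\theta(s/d_n)$. This defines an incompressible diffeomorphism with a universal bi-Lipschitz constant. It maps $a_n$ to $a$ and is the identity outside a disc of radius $d_n$.

For large $n$, these discs are disjoint from each other, from the other points of $C_{\wt z}$, and from $\partial\Omega\cup\wt K^{\delta_n}$. We redefine $\psi_n$ in them by these diffeomorphisms, and set $\wt z_n\coloneqq\wt z\circ\psi_n$. By Lemma~\ref{lem:cv}(ii), $\wt z_n\in\mathcal Y(\Omega\setminus\wt K_n,\wt A_n)$. The boundary condition holds because $\psi_n=\id$ near $\Gamma$ and $\Hs^1(\wt K\cap\Gamma)=0$.

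Write $\wt y\coloneqq w_t\circ\wt z$. By (K2),
\[
\mathcal H(\wt y\circ\psi_n,\wt K_n)=\sum_{a\in C_{\wt z}}\kappa(a_n)\per(E(\wt y,a))\to\mathcal H(\wt y,\wt K).
\]
Let $B_n$ be the union of $\Omega\cap\wt K^{\delta_n}$ and the discs. Its area tends to zero, and $\psi_n=\id$ on $\Omega\setminus B_n$. By injectivity, $\psi_n$ maps $B_n\setminus\wt K_n$ into $B_n$. Hence (K1) and a change of variables give
\[
\int_{B_n}W\big(x,D\wt y(\psi_n)D\psi_n\big)\dd x\le C(L)\int_{B_n}\big(W(x,D\wt y)+1\big)\dd x\to0.
\]
Therefore the elastic energies converge, and so do the load terms.
\end{proof}

\subsection{Evolutions with cracks}\label{sec:b}
We use the time-discretization scheme of \cite{DMT,DFT,FMi}.

\emph{Step 1: Discrete evolutions.} Let $t_i^n\coloneqq iT/n$. Starting from $q^0$ at time $0$, choose at each time $t_i^n$ a minimizer of $\Fh(t_i^n,\cdot)$ among the states that are $\succeq$ the previous one. It exists by Proposition~\ref{prop:comp}, and it is stable at $t_i^n$. Let $q_t^n$ be this state for $t\in[t_i^n,t_{i+1}^n)\cap[0,T]$, and let $\pi_n(t)\coloneqq\partial_t\E(t,q^n_t)$ for $t\in\mathcal T$. The energy does not increase when the state is updated, so
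\begin{equation}\label{eq:upper}
\Fh(t,q_t^n)\le\Fh(0,q^0)+\int_0^t\pi_n\quad\text{for all }t\in[0,T].
\end{equation}
Proposition~\ref{prop:power} and Gronwall's lemma yield $\M(q_t^n)\le C$ and $|\pi_n|\le C\rho$.

\emph{Step 2: Passage to the limit.} Helly's theorem for increasing families of compact sets \cite[Section~6]{DMT} provides a subsequence along which $A_t^n\to A_t$ and $K_t^n\to K_t$ for every $t$. The limits increase with $t$. Along this subsequence, let $\pi\coloneqq\limsup_n\pi_n$. For each $t$, choose a further subsequence such that $q^n_t\to q_t=(z_t,A_t,K_t)\in\mathcal Q$ and, if $t\in\mathcal T$, also $\pi_n(t)\to\pi(t)$. Properties (i) and (ii) hold.

Let $\wt q\succeq q_t$. We test the stability of $q_t^n$ with the states from Proposition~\ref{prop:mrs}. By \eqref{eq:control}, replacing the discrete time by $t$ causes an error that tends to zero. Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain
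\[
\E(t,q_t)\le\liminf_n\E(t,q_t^n)\le\limsup_n\E(t,q^n_t)\le\E(t,\wt q)+\mathcal D(q_t,\wt q).
\]
This is \eqref{eq:stab}, and proves (iii). The choice $\wt q=q_t$ gives $\E(t,q_t^n)\to\E(t,q_t)$. By Proposition~\ref{prop:comp}, $\pi(t)=\partial_t\E(t,q_t)$ for $t\in\mathcal T$.

\emph{Step 3: Power balance.} Let $e(t)\coloneqq\Fh(t,q_t)$. From \eqref{eq:upper} and Fatou's lemma we get $e(t)\le e(0)+\int_0^t\pi$. For $s<t$, stability gives $e(s)\le\Fh(s,q_t)$, that is,
\begin{equation}\label{eq:lower}
e(t)-e(s)\ge\E(t,q_t)-\E(s,q_t)\ge-C\int_s^t\rho.
\end{equation}
Thus $t\mapsto e(t)+C\int_0^t\rho$ is nondecreasing. In particular, $e$ is differentiable almost everywhere and $e(t)-e(0)\ge\int_0^te'$. Dividing the first inequality in \eqref{eq:lower} by $t-s$ and letting $s\uparrow t$, we find $e'\ge\pi$ almost everywhere. Hence $e(t)=e(0)+\int_0^t\pi$, which is (iv).

\subsection{Measurability and characterization of flaw points}\label{sec:end}
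In both cases we now have an evolution satisfying (i)--(iv). Since $|e'|\le C\rho$, the energy $e$ is Lipschitz if $\rho$ is essentially bounded.

Extend $\Fh$ by $+\infty$ outside $[0,T]\times\mathcal Q$. By Proposition~\ref{prop:comp}, it is lower semicontinuous on $[0,T]\times\mathcal X$. As a limit of difference quotients, $\partial_t\E$ is Borel on $\mathcal T\times\mathcal Q$. The increasing map $t\mapsto(A_t,K_t)$ is Borel as well. Let $\mathcal T'\subset\mathcal T$ be a Borel set of full measure on which \eqref{eq:power} holds. Consider the pairs $(t,z)\in(0,T]\times L^1(\Omega;\R^N)$ such that
\[
\Fh(t,z,A_t,K_t)=e(t)\qquad\text{and, if }t\in\mathcal T',\qquad\partial_t\E(t,z,A_t,K_t)=e'(t).
\]
They form a Borel set with nonempty sections, which admits a Lebesgue measurable selection by the Jankov--von Neumann theorem \cite[Theorem~18.1]{Ke}. Replacing $z_t$ by this selection preserves (i)--(iv). In case (a), the deformations range in a weakly compact subset of $W^{1,N-1}$, on which the weak and the $L^1$ topologies agree.

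The formula for $A_t$ follows by the argument of \cite{BL}, which we recall. One inclusion is clear. Let $a\in A_t\setminus A^0$. There are times $s<s'\le t$, arbitrarily close to each other, with $a\in A_{s'}\setminus A_s$. If $a\notin C_{z_{s'}}$, then $(z_{s'},A_{s'}\setminus\{a\},K_{s'})$ is a competitor at time $s$, and so
\[
e(s)\le e(s')+C\int_s^{s'}\rho-c.
\]
This is impossible for small $s'-s$. Thus $a\in C_{z_{s'}}=C_{y_{s'}}$, and Theorem~\ref{thm:main} is proved. \qed

\appendix

\section{Admissible deformations}\label{app:A}

We use the following results from \cite[Sections~3--4]{CDL} and \cite[Theorem~4.6]{HMC12}, which are local in nature. If $y\in W^{1,N-1}(O;\Xi)$ satisfies (INV), $\det Dy>0$ almost everywhere, and $\mathcal S(y)<+\infty$, then its cavities have finite perimeter. Moreover, for almost every ball $B$, the degree is almost everywhere the characteristic function of $\imt(y,B)$, this set contains $E(y,a)$ for all $a\in B$, and
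\begin{equation}\label{eq:vol}
\leb(\imt(y,B))=\int_B\det Dy\dd x+\sum_{a\in C_y\cap B}\leb(E(y,a)).
\end{equation}
Also, there is a set $O_0\subset O$ of full measure, consisting of points of approximate differentiability, such that $y(O_0)$ has density one at each of its points \cite[Lemma~2.5]{MS}.

\begin{proof}[Proof of Lemma~\ref{lem:char}]
\emph{Step 1: A reformulation.} By \eqref{eq:deg} and integration in the radius, \eqref{eq:c2} holds for all test functions that are radial and supported in a ball contained in $O$ if and only if
\begin{equation}\label{eq:D}
\deg(y,B,\cdot)\,\leb=y_\#(\leb\res B)+\sum_{a\in A\cap B}\leb\res E_a\quad\text{for almost every ball }B.
\end{equation}
A distribution that vanishes on all such test functions is zero, as one sees by mollification. Hence \eqref{eq:c2} and \eqref{eq:D} are equivalent.

\emph{Step 2: Necessity.} Let $y\in\mathcal Y(O,A)$ and $E_a\coloneqq E(y,a)$. Applying (INV) to a countable separating family of balls shows that $y$ is injective outside a null set. By the area formula, $y_\#(\leb\res U)=\leb\res y(U\cap O_0)$ for measurable $U\subset O$. Applying (INV) to balls shrinking to $a$ shows that $E_a\cap y(O_0)$ is null.

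Let $B_1,B_2$ be disjoint balls with generic radii, and let $E\coloneqq\imt(y,B_1)\cap\imt(y,B_2)$. By (INV), $E\cap y(O_0)$ is null. By \eqref{eq:deg}, $\Hs^{N-1}$-almost every point of $\partial^*\imt(y,B_k)$ is a density point of $y(O_0)$, and so $E$ has density zero there. Consequently $\per(E)=0$, and the bounded set $E$ is null. Distinct cavities are therefore essentially disjoint, which proves \eqref{eq:c1}. It follows that the right-hand side of \eqref{eq:D} is at most the left-hand side. By \eqref{eq:vol} they have the same mass, so they coincide.

\emph{Step 3: Sufficiency.} Assume \eqref{eq:c1} and \eqref{eq:c2}. For almost every $x_0\in O\setminus A$, the maps $x\mapsto(y(x_0+rx)-y(x_0))/r$ converge in $W^{1,N-1}(B(0,1))$ to $x\mapsto Fx$, where $F=Dy(x_0)$. Rescale \eqref{eq:c2} and let $r\to0$. For all $\phi\in C^1_{\rm c}(B(0,1))$ and $g\in C^1_{\rm c}(\R^N;\R^N)$, we obtain
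\[
0=\int\big(g(Fx)\cdot(\cof F)D\phi+\phi\,(\dv g)(Fx)\big)\dd x=(1-\det F)\int\phi\,(\dv g)(Fx)\dd x.
\]
Thus $y$ is incompressible. The degree is integer-valued, so \eqref{eq:c1} and \eqref{eq:D} force it to be the characteristic function of $\imt(y,B)$. The same relations show that $y_\#(\leb\res B)$ is concentrated on this set and that $y_\#(\leb\res(O\setminus B))$ vanishes on it. This is (INV).

Shrinking $B$ in \eqref{eq:D} gives $C_y\subset A$ and $E(y,a)=E_a$ up to null sets. Finally, sums of products $\phi(x)g(\xi)$ approximate any test field $\Psi$ in $C^1$. By \eqref{eq:c2}, the integral defining $\mathcal S$ therefore equals $-\sum_a\int_{E_a}\dv_\xi\Psi(a,\xi)\dd\xi$, and $\mathcal S(y)\le\sum_a\per(E_a)<+\infty$.
\end{proof}

\section{Area-preserving bi-Lipschitz extensions}\label{app:B}

The existence of area-preserving bi-Lipschitz extensions was proved by Prasolov \cite{Pr}, and we claim no novelty for the next statement. Since the uniformity of the constant is essential in Lemma~\ref{lem:square}, we include a short proof based on classical results.

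\begin{theorem}[Area-preserving extension]\label{thm:ext}
Let $\gamma_1,\gamma_2\colon\mathbb S^1\to\R^2$ be positively oriented $L_0$-bi-Lipschitz embeddings enclosing domains $U_1,U_2$ of equal area. Then $\gamma_2\circ\gamma_1^{-1}$ extends to an incompressible $C(L_0)$-bi-Lipschitz map of $\ol{U_1}$ onto $\ol{U_2}$.
\end{theorem}

Let $\D$ be the unit disc. We use two extension theorems.
\begin{itemize}
\item Every $L_0$-bi-Lipschitz embedding of $\mathbb S^1$ extends to a $C(L_0)$-bi-Lipschitz homeomorphism of the plane \cite{Tu}; see also \cite{Ko}.
\item The barycentric extension $\mathrm E(h)$ of an orientation-preserving homeomorphism $h$ of $\mathbb S^1$ is a homeomorphism of $\ol\D$ and a smooth diffeomorphism of $\D$. The operator $\mathrm E$ commutes with composition on either side by M\"obius automorphisms of $\D$, and it is continuous from the uniform topology to that of $C^\infty_{\rm loc}(\D)$ \cite{DE}.
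\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
It suffices to extend one such embedding $\gamma$, enclosing a domain $U$, to a $C$-bi-Lipschitz map of $\ol\D$ onto $\ol U$ with constant Jacobian. All constants depend only on $L_0$. Put $d(x)\coloneqq1-|x|$.

\emph{Step 1: An extension with interior estimates.} Let $\varphi_0$ be Tukia's extension of $\gamma$. Let $\Phi\colon\D\to U$ be a conformal map, extended homeomorphically to the closures, and set $h\coloneqq\Phi^{-1}\circ\gamma$ and $\varphi_1\coloneqq\Phi\circ\mathrm E(h)$. Then $\varphi_1$ is a homeomorphism of $\ol\D$ onto $\ol U$ extending $\gamma$. We claim that
\begin{equation}\label{eq:whitney}
|D\varphi_1|+|(D\varphi_1)^{-1}|+d\,|D^2\varphi_1|\le C\quad\text{in }\D.
\end{equation}
Given $x\in\D$, choose M\"obius automorphisms with $\mu_1(0)=x$ and $\mu_2(0)=\Phi^{-1}(\varphi_0(x))$. The map $\mu_2^{-1}\circ\Phi^{-1}\circ\varphi_0\circ\mu_1$ is a $C$-quasiconformal self-map of $\D$ fixing $0$. By Mori's theorem, its boundary map $\wt h=\mu_2^{-1}\circ h\circ\mu_1$ lies in a compact family of homeomorphisms that depends only on $L_0$. Hence $|\mathrm E(\wt h)(0)|\le r_0$ for some $r_0=r_0(L_0)<1$. For the same reason, the first two derivatives of $\mathrm E(\wt h)$ at $0$, and the inverse of the first one, are bounded by $C$.

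The conformal map $\wt\Phi\coloneqq\Phi\circ\mu_2$ sends $0$ to $\varphi_0(x)$, whose distance from $\partial U$ is comparable to $d(x)$. Koebe's theorems give $C^{-1}d(x)\le|\wt\Phi'|\le Cd(x)$ and $|\wt\Phi''|\le Cd(x)$ on $\ol{B(0,r_0)}$. Furthermore, $|(\mu_1^{-1})'(x)|=(1-|x|^2)^{-1}$ and $|(\mu_1^{-1})''(x)|\le2d(x)^{-2}$. Differentiating $\varphi_1=\wt\Phi\circ\mathrm E(\wt h)\circ\mu_1^{-1}$ at $x$ proves \eqref{eq:whitney}. Both $\varphi_1$ and $\varphi_1^{-1}\circ\varphi_0$ thus have bounded gradients on the convex set $\D$, so $\varphi_1$ is $C$-bi-Lipschitz.

Let $J$ be $\det D\varphi_1$ divided by its mean, and let $g\coloneqq1-J$. Then $C^{-1}\le J\le C$, $|Dg|\le C/d$, and $\int_\D g=0$.

\emph{Step 2: The divergence equation.} Fix $\zeta\in C^\infty_{\rm c}(B(0,1/2))$ with integral one. Bogovski\u{\i}'s formula \cite{Bo},
\[
u(x)\coloneqq\int_\D g(\xi)\,k(x,\xi)\dd\xi,\qquad k(x,\xi)\coloneqq(x-\xi)\int_1^\infty\zeta(\xi+s(x-\xi))\,s\dd s,
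\]
defines a solution of $\dv u=g$ in $\D$. If the last integrand is nonzero, then $s|x-\xi|\le3/2$ and $x=(1-1/s)\xi+p/s$ for some $|p|<1/2$, so that $d(x)\ge1/(2s)$. Consequently $k(x,\xi)=0$ for $|x-\xi|>3d(x)$, and
\[
|k|+|(D_x+D_\xi)k|\le C|x-\xi|^{-1},\qquad|D_xk|\le C|x-\xi|^{-2}.
\]
In particular, $|u|\le Cd$.

Fix $x_0\in\D$ and let $d_0\coloneqq d(x_0)$. Choose a cut-off $\chi\in C_{\rm c}^\infty(B(x_0,d_0/2))$ with $\chi=1$ on $B(x_0,d_0/4)$ and $|D\chi|\le C/d_0$. In the part of $u$ generated by $\chi g$, we take $x-\xi$ as the integration variable before differentiating. In the remaining part we differentiate the kernel. This shows that $u$ is of class $C^1$ near $x_0$, with
\[
|Du(x_0)|\le\frac C{d_0}\int_{B(x_0,d_0/2)}\frac{\mathrm d\xi}{|x_0-\xi|}+C\int_{\{d_0/4\le|x_0-\xi|\le3d_0\}}\frac{\mathrm d\xi}{|x_0-\xi|^2}\le C.
\]

\emph{Step 3: Moser's flow.} As in \cite{Mo}, set $J_s\coloneqq1-s+sJ$ and $b_s\coloneqq u/J_s$ for $s\in[0,1]$. By the previous steps, $|b_s|\le Cd$ and
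\[
|Db_s|\le C\big(|Du|+|u|\,|DJ|\big)\le C.
\]
Extended by zero, the fields $b_s$ are uniformly Lipschitz on the plane. Their flow $\Theta_s$ is therefore $C$-bi-Lipschitz, fixes every point outside $\D$, and is of class $C^1$ in $\D$. Since $\partial_sJ_s+\dv(J_sb_s)=0$, Liouville's formula gives $J_s(\Theta_s)\det D\Theta_s=1$. Thus $\varphi_1\circ\Theta_1$ has constant Jacobian and is the required extension.
\end{proof}

\end{document}
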